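# Disordered ground states of close-packed polytypes: diffraction at every range, abundance, and realization by pair potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reflection-symmetric Ising chain can have disordered ground states on an open set of couplings. Yi and Canright read these states as close-packed stackings and found, at short range, that some keep their Bragg peaks while others lose them. We give an exact criterion for every range $r$, and show that the peaks carry either no intensity or more than a quarter of it. We then count the ground-state phases at large $r$. Among those whose cell length satisfies $2^{r/2}\ll T\ll 2^r/r^2$, almost all are disordered. A fraction $5/9$ have purely continuous patterns, and almost all the rest put half of their intensity into Bragg peaks. Next we show that many-body terms are unnecessary: an open set of interlayer pair potentials of range twelve has ground states with positive entropy and no Bragg peaks. Finally, every symmetric finite-range Hamiltonian lies within $O(1/r)$ of an open set of range-$r$ Hamiltonians with such ground states, and this order is optimal.

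## I. Introduction

A discrete classical chain with finite-range interactions always has a periodic ground state [1]. Teubner [2] described the possible ground states by the cycles of a directed graph. Canright and Watson (CW) [3] showed that a symmetry can force two intersecting cycles to be degenerate on an open set of couplings. Such a "D-pair" has positive entropy.

Yi and Canright (YC) [4] applied this result to close-packed polytypes, allowing all many-layer terms compatible with symmetry. They found two kinds of diffraction pattern: sharp lines on a diffuse background, and purely continuous patterns. Their catalog contains 6 D-pairs of range 6, all with continuous patterns, and 66 of range 7, of which 28 are continuous.

Watson, Canright and Somer [5] later described the region of couplings belonging to a given D-pair, and constructed a many-body Hamiltonian in it. They also gave pairwise examples for three-state spins. These single out one of the three states, so they are not stacking energies. Varn and Canright [6] treated other families of layered solids. Riechers, Varn and Crutchfield [7] obtained the diffraction pattern of any given hidden Markov stacking process. Studies of stacking under pair potentials [8–10] have concerned periodic structures.

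Here we take up four questions that, to our knowledge, this work leaves open. Which patterns can ground states have at arbitrary range? How common is each kind? Can two-body forces produce them? And how far is a given Hamiltonian from one that does, as YC asked for SiC? Results are stated in the main text and proved in the Appendix.

## II. Directed Graphs and Hinges

Let $z_j\in\mathbb Z_3$ be the position ($A$, $B$ or $C$) of layer $j$, and let $s_j=z_{j+1}-z_j=\pm1$ be the Hägg spin. Give layer $j$ the letter $c$ if $s_{j-1}=s_j$, and the letter $h$ otherwise. A tilde denotes reversal of a word.

A Hamiltonian of range $r\ge2$ couples $r+1$ successive spins. As in YC, we require invariance under spin inversion and space inversion. Equivalently, the energy is a sum of terms $f(w)=f(\tilde w)$ over the words $w$ formed by $r$ successive letters.

Put $m=r-1$. Our directed graph has the $m$-letter words as nodes and the $r$-letter words as arcs. The symmetrized arc frequencies of stationary states form a polytope $\mathcal P_r$. It consists of the nonnegative, reversal-invariant flows of total weight one that are conserved at each node.

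We call a vertex of $\mathcal P_r$ a *phase*. Each phase is the unique minimizer of the energy on an open cone of Hamiltonians. These cones cover everything outside finitely many hyperplanes. The ground states in a cone are the stationary states carried by the arcs of its phase.

We use the CW classification in the following form (Appendix 1). *A phase is either periodic, or consists of all sequences of one of the forms*

$$\cdots P\,u^{\pm}\,P\,u^{\pm}\cdots\quad(P=\tilde P),\tag{2.1}$$

$$\cdots P\,u^{\pm}\,\tilde P\,v^{\pm}\,P\,u^{\pm}\,\tilde P\,v^{\pm}\cdots.\tag{2.2}$$

*Here $|P|\ge m$, each $u^\pm$ is freely chosen to be $u$ or $\tilde u$, and the first and last letters of $u$ differ. The same holds for $v$.*

We call $u$ and $v$ *hinges*. A D-pair thus has $k=1$ or $2$ hinges in a cell of $T$ letters, and entropy $(k\ln2)/T$ per layer. In the zero-temperature limit of the Gibbs state the choices are independent and equally likely, as YC assumed. We use these weights throughout.

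The Hägg cell has length $L=T$ if a cell contains an even number of $h$'s, and $L=2T$ otherwise. It contains one, two or four binary choices, as do the five types drawn by YC.

## III. Diffraction Patterns

A hinge of $n$ letters relates $n+1$ spins $s_0,\dots,s_n$. Put
$$\epsilon=s_0s_n,\qquad \sigma=s_0+\dots+s_n .$$
Reversing the hinge replaces $s_i$ by $\epsilon s_{n-i}$. This leaves all other spins unchanged and takes $\sigma$ to $\epsilon\sigma$. All later layers are therefore displaced exactly when

$$\epsilon=-1\quad\text{and}\quad\sigma\not\equiv0\pmod 3 .\tag{3.1}$$

In that case we say that the hinge *slips*. For example, $ch^n$ slips exactly when $n$ is odd.

On a reciprocal-lattice row sensitive to stacking, layer $j$ has amplitude $\psi_j=\omega^{z_j}$, with $\omega=e^{2\pi i/3}$. Let $\gamma(n)$ be the average of $\psi_{j+n}\bar\psi_j$ along the chain. The intensity $I(l)=\sum_n\gamma(n)e^{2\pi inl}$ has total weight one on $0\le l<1$. All statements about Bragg peaks refer to these rows.

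For a Hägg cell beginning in a copy of $P$, define
$$F(l)=\sum_{j=0}^{L-1}\omega^{z_j-z_0}e^{2\pi ijl},\qquad Y=\omega^{z_L-z_0},\qquad \lambda=\langle Y\rangle,\qquad \zeta=e^{2\pi iLl}.$$
Let $a$ be the number of slipping hinges in this cell. *At every range $a\le2$ and $|\lambda|=2^{-a}$, and $\gamma(n+L)=\lambda\gamma(n)$ for $n\ge L$.* In units of the cell, only two finite correlation lengths are possible.

The intensity follows from a sum of the Hendricks–Teller kind [11] (Appendix 2). *If some hinge slips, the pattern is almost surely absolutely continuous, with density*

$$I(l)=\frac1L\left[\langle|F|^2\rangle+2\,\mathrm{Re}\,\frac{\zeta\langle\bar FY\rangle\langle F\rangle}{1-\lambda\zeta}\right].\tag{3.2}$$

*If no hinge slips, then almost surely*

$$I(l)=\frac{\langle|F|^2\rangle-|\langle F\rangle|^2}{L}+\frac{|\langle F\rangle|^2}{L^2}\sum_{l_0:\ \lambda e^{2\pi iLl_0}=1}\delta(l-l_0).\tag{3.3}$$

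In the second case, call a layer *movable* if its position depends on a hinge choice, and let $\nu$ be the fraction of such layers. *The total Bragg weight is then*

$$B=1-\tfrac34\nu,\qquad \tfrac14<B<1.\tag{3.4}$$

The period-7 pair in Table I of YC has $P=chhhc$ and $u=ch$, and hence $\lambda=-\tfrac12$. On the other hand, a phase (2.2) in which both hinges have $\epsilon=1$ keeps its lines, whatever its net shift per cell.

## IV. Counting D-pairs

Let $N_0$ be the number of periodic phases of range $r$ whose letter sequence has least period $T$. Let $N_1$ and $N_2$ count the phases with one and two hinges and cell length $T$. Every phase has $T\le2^{r-1}$. We take the limit

$$r\to\infty,\qquad T/r\to\infty,\qquad r^2T/2^r\to0 .\tag{4.1}$$

Put $\tau=T/2^{r/2}$, and let $\kappa=3$ for even $r$ and $\kappa=2\sqrt2$ for odd $r$. *In the limit (4.1),*

$$\frac{N_1}{N_0}=(1+o(1))\,\kappa\tau,\qquad \frac{N_2}{N_0}=(1+o(1))\,\frac{\tau^2}{4}.\tag{4.2}$$

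*In a uniformly chosen phase with $k$ hinges, the hinges slip asymptotically independently, each with probability $1/3$. Given that none slips, $B\to\tfrac12$ in probability.* The proofs are in Appendices 3 and 4.

The fraction of all phases of cell length $T$ that have a purely continuous pattern is therefore

$$\frac{\kappa\tau/3+5\tau^2/36}{1+\kappa\tau+\tau^2/4}+o(1).\tag{4.3}$$

There is a crossover at $T\sim2^{r/2}$. Well below it, almost all phases are periodic. Well above it, almost all have two hinges, and (4.3) tends to $5/9$. The faint diffuse backgrounds seen by YC are atypical at large range: when the lines survive, the background usually carries as much intensity as they do.

## V. Couplings Which Give D-pairs

Two-body central forces between rigid close-packed layers give an energy per layer [12]

$$E=\sum_{n=2}^{R}J_nQ(n),\tag{5.1}$$

up to a constant. Here $Q(n)$ is the probability that $z_j=z_{j+n}$. This is a Hamiltonian of range $r=R-1$, but it has only $r$ parameters out of exponentially many. Nothing above guarantees that this subspace meets the cone of any D-pair. We show that it does (Appendix 5).

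Call the distance between successive $c$ layers a *gap*. *For $R=12$ there is a nonempty open set of couplings $(J_2,\dots,J_{12})$ whose ground states are exactly the stationary states with gap sequences*

$$\cdots\,4,\,4,\,(2,3)^\pm,\,4,\,4,\,(2,3)^\pm\cdots.\tag{5.2}$$

This is (2.1) with $P=hchhhchhhch$ and $u=ch$. Its entropy is $(\ln2)/13$ per layer. The hinge slips, so the pattern is purely continuous.

*For every sufficiently large $R$, open sets of couplings (5.1) also give two-hinge phases with zero, one or two slipping hinges, as desired. Each of these sets can be chosen to contain a point with*

$$J_2=-1,\qquad \sum_{n\ge3}|J_n|<9/R.\tag{5.3}$$

Weak pair corrections to the simplest hcp model can thus produce every value of $a$. All these phases are also stable under small symmetric many-layer terms of range $R-1$.

These couplings do come from radial potentials. Let $d_0$ be the layer spacing, and let the potential $V$ vanish at distances $\ge(R+1)d_0$. Then $J_n$ is the difference between the lattice sums over an aligned and a staggered layer at height $nd_0$. It involves only distances $\ge nd_0$, and contains $V(nd_0)$ with coefficient one. Narrow bumps in $V$ at $2d_0,\dots,Rd_0$ therefore change the $J_n$ by an invertible triangular map.

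Finally we return to general symmetric Hamiltonians. Let $\|H-H'\|$ be the largest absolute difference between their energies per layer in any stationary state.

*For every symmetric finite-range $H$ there is a constant $C$ with the following property. For all large $r$, some $H'$ with $\|H-H'\|\le C/r$ lies in the open cone of a range-$r$ D-pair without Bragg peaks. If $H$ lies in the open cone of a periodic phase, then for large $r$ every $H'$ in the cone of a range-$r$ D-pair has $\|H-H'\|\ge C'/r$, where $C'>0$ depends only on $H$.* The proof is in Appendix 6.

## VI. Discussion and Summary

The division of patterns found by YC holds at every range, and is decided by the local condition (3.1). Throughout $2^{r/2}\ll T\ll2^r/r^2$, D-pairs make up almost all phases, and a majority of them have no Bragg peaks. Both kinds of pattern occur for open sets of two-body forces.

These results have limits. Equation (4.2) counts phases and does not weight them by the volumes of their cones. It does not cover cells within a factor of order $r^2$ of the greatest possible length. We do not claim that $R=12$ is the shortest pair range giving disorder. As in YC, ground states are taken among rigid close-packed stackings, and couplings beyond the assumed range will in general lift the degeneracy [5].

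## Appendix

### 1. Vertices of the polytope

Let $\Gamma$ be the support of a vertex. The symmetric conserved flows on $\Gamma$, of either sign, form a one-dimensional space. Any simple cycle $C\subset\Gamma$ supplies such a flow on $C\cup\tilde C$. Hence $\Gamma=C\cup\tilde C$.

Suppose $\Gamma$ has $n_e$ arcs and $n_v$ nodes, of which $p_e$ and $p_v$ are palindromes. A symmetric flow has $(n_e+p_e)/2$ unknowns. Conservation is automatic at palindromic nodes, so it imposes at most $(n_v-p_v)/2$ independent equations. The number of *forks*, or nodes with two outgoing arcs, is $k=n_e-n_v$. One-dimensionality gives

$$k+p_e+p_v\le2.\tag{A1}$$

If $k=0$, then $C$ and $\tilde C$ are equal or disjoint, and the phase is periodic.

Otherwise $\Gamma$ is strongly connected. Its *junctions*, or nodes with two incoming arcs, are the reverses of its forks. Choose a shortest path $\Pi$, possibly of length zero, from a junction $p$ to a fork $q$. Note that a path equal to its own reverse has a palindromic node or arc at its center.

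If $k=1$, then $p=\tilde q$ and $\Pi=\tilde\Pi$. This uses the only palindrome allowed by (A1). The rest of $\Gamma$ consists of two paths from $q$ to $\tilde q$, which reversal must exchange.

If $k=2$, there are no palindromes, so $p\ne\tilde q$. The forks are $q$ and $\tilde p$, and $\Pi$ and $\tilde\Pi$ are disjoint. The remaining four paths run from forks to junctions. Reversal pairs off those from $q$ to $\tilde q$, so there are zero or two of them. If there were none, both paths from $q$ would return to $p$, and $\tilde p$ could not be reached. Thus two paths run from $q$ to $\tilde q$, and two from $\tilde p$ to $p$.

A word of length at most $2m+1$ that begins with $q$ and ends with $\tilde q$ is a palindrome. The two branches from $q$ must therefore spell $qu\tilde q$ and $q\tilde u\tilde q$, with $|u|\ge2$. Their first arcs differ, so the end letters of $u$ differ. Taking $P$ to be the word spelled by $\Pi$ gives (2.1) and (2.2).

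Conversely, a graph of either shape has just one normalized symmetric flow, since the flow must divide equally at each fork. It is therefore a phase.

We will also need a way to recognize phases. Let $X$ be the set of all sequences (2.1), or all sequences (2.2), with given words and $|P|\ge m$. Reversing one $u$ reverses the factor $Pu\tilde P$, which contains every $r$-letter window meeting that $u$. The same applies to $v$. All stationary states on $X$ therefore give the same point of $\mathcal P_r$. Hence:

(∗) *If the ground states of a Hamiltonian are exactly the stationary states on $X$, then $X$ is a phase and the Hamiltonian lies in its open cone.*

Lastly, the Gibbs state maximizes entropy minus $\beta$ times energy. Its entropy is thus at least that of any ground state. Entropy is upper semicontinuous, so every limit as $\beta\to\infty$ is a ground state of maximal entropy. On (2.1) or (2.2), the unique such state has independent fair choices.

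### 2. Intensities

We have $a\le2$ at once unless $k=2$ and $L=2T$. In that case $u$ and $v$ together contain an odd number of $h$'s. Only one of them has $\epsilon=-1$, so again $a\le2$.

Each slipping hinge contributes a factor $(\omega^\sigma+\omega^{-\sigma})/2=-\tfrac12$ to $\lambda$. The remaining factor is a fixed power of $\omega$.

The spin patterns of successive Hägg cells are independent and identically distributed. The product $\psi_{j+n}\bar\psi_j$ depends on finitely many cells, so its chain average converges almost surely to its mean over a cell. Inserting a complete cell between two layers in different cells multiplies that mean by $\lambda$. This gives $\gamma(n+L)=\lambda\gamma(n)$ for $n\ge L$.

Grouping pairs of layers by their cells gives
$$L\,I(l)=\langle|F|^2\rangle+2\,\mathrm{Re}\sum_{n\ge1}\zeta^n\lambda^{n-1}\langle\bar FY\rangle\langle F\rangle .$$
For $|\lambda|<1$ this sums to (3.2). For $a=0$ we have $Y=\lambda$, and Poisson summation gives (3.3).

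By Parseval's identity, the weights of the peaks in (3.3) sum to $L^{-1}\sum_j|\langle\omega^{z_j-z_0}\rangle|^2$. With no slips, each layer depends on at most one choice. A fixed layer contributes $1$ to the sum, and a movable layer contributes $|(1+\omega)/2|^2=\tfrac14$. Some layer is movable because $u\neq\tilde u$, while the layers of $P$ are fixed. This proves (3.4).

### 3. The number of phases

Place $T$ independent fair letters $x_y$ on a ring. A *window* is an interval of $m$ sites. A *bad event* is either that two different windows carry equal words, or that two windows, possibly identical, carry mutually reversed words. Rings with no bad event are known as orientable sequences [13].

Each bad event has the form $x_y=x_{\varphi(y)}$ for all $y$ in a window, where $\varphi$ is a nonzero translation or a reflection. Its probability is $2^{-m}$, except for reflections with overlapping windows, where it is at most $2^{-(m-1)/2}$. The bad events involving any one site have total probability at most
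$$\eta=2mT\,2^{-m}+2m^2\,2^{-(m-1)/2}.$$
By (4.1), $m\eta\to0$.

We use the Lovász local lemma [14] in its conditional form. Suppose numbers $0\le y_D<1$ satisfy $\Pr(D)\le y_D\prod(1-y_{D'})$, where the product runs over the other bad events sharing a site with $D$. Then $D$ has probability at most $y_D$, conditional on avoiding any collection of other bad events. Here we may take $y_D=2\Pr(D)$, since the product is at least $1-4m\eta$.

Let $\Omega$ mean that no bad event occurs. Let $\Omega_\Lambda$ mean that none occurs among those disjoint from a set of sites $\Lambda$. Imposing the omitted conditions one at a time gives

$$\Pr(\Omega)\ge(1-2\eta)^{|\Lambda|}\Pr(\Omega_\Lambda),\qquad \Pr(Z\mid\Omega_\Lambda)\le(1-2\eta)^{-n}\Pr(Z),\tag{A2}$$

for any event $Z$ depending on $n$ sites. For the second bound, which is standard [15], discard the conditions involving those $n$ sites and use independence.

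**(i) Periodic phases.** A phase with disjoint $C$ and $\tilde C$ corresponds to $2T$ rings in $\Omega$. There are only $O(2^{T/2})$ phases with $C=\tilde C$, whereas $\Pr(\Omega)\ge(1-2\eta)^T$. Hence

$$N_0=(1+o(1))\,2^T\Pr(\Omega)/(2T).\tag{A3}$$

**(ii) Frames.** A *frame* specifies the positions of $P$, and of $\tilde P$ when $k=2$. Write $p=|P|\ge m$. There are $T$ frames for $k=1$ and $T(T-2p-3)$ for $k=2$, whenever they fit on the ring.

Let $\Lambda$ consist of these intervals and their flanking sites. Let $\rho$ be the reflection that reverses $P$ when $k=1$, or exchanges $P$ and $\tilde P$ when $k=2$. Let $A$ be the event that $x_y=x_{\rho(y)}$ on the intervals and $x_y\ne x_{\rho(y)}$ on the flanks. Then
$$\Pr(A)=2^{-\lfloor p/2\rfloor-1}\quad(k=1),\qquad \Pr(A)=2^{-p-2}\quad(k=2).$$

Call a bad event *permitted* if $\varphi=\rho$ and its windows lie inside the intervals. Let $G$ mean that $A$ holds and only permitted bad events occur. By Appendix 1, the rings in $G$ are exactly the simple cycles of $k$-hinge phases with this frame.

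**(iii) The main estimate.** Let $p\le2m$, and let $\Lambda'\supset\Lambda$ have $O(m)$ sites. Clearly $G\subset A\cap\Omega_{\Lambda'}$. We claim that, uniformly,

$$\Pr(G\mid A\cap\Omega_{\Lambda'})=1-o(1).\tag{A4}$$

The events $A$ and $\Omega_{\Lambda'}$ are independent. Apply (A2) to $Z=A\cap D$. It then suffices to show that $\sum_D\Pr(D\mid A)=o(1)$, summed over the non-permitted bad events meeting $\Lambda'$.

We have $\Pr(D\mid A)=\Pr(D)$ if $D$ avoids $\Lambda$. The same holds if one of its windows avoids both $\Lambda$ and the other window. These events contribute at most $|\Lambda'|\eta=o(1)$.

Only $O(m^2)$ events remain. If $\varphi=\rho$, a window contains a flanking site, and $D$ contradicts $A$.

If $\varphi\ne\rho$, regard the ring conditioned on $A$ as a set of independent bits, each controlling at most two sites. At most one site of the window has $\varphi(y)\in\{y,\rho(y)\}$. Thus $D$ imposes at least $m-1$ equations between distinct bits. Each bit appears in at most four equations, so each equation shares a bit with at most six others. We can select at least $(m-1)/7$ equations on disjoint pairs of bits. Therefore $\Pr(D\mid A)\le2^{-(m-1)/7}$, which proves (A4).

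**(iv) Summation.** By (A2) and (A4), $\Pr(G)=(1+o(1))\Pr(A)\Pr(\Omega)$ for $p\le2m$. For every $p$ we also have
$$\Pr(G)\le(1-2\eta)^{-2p-4}\Pr(A)\Pr(\Omega).$$
The frames with $p>2m$ therefore contribute a negligible geometric tail.

A one-hinge phase corresponds to $2T$ rings, each with one frame. A two-hinge phase corresponds to $4T$ rings, each with two frames. Dividing by (A3),
$$\frac{N_1}{N_0}\sim T\sum_{p\ge m}2^{-\lfloor p/2\rfloor-1}=\kappa\tau,\qquad \frac{N_2}{N_0}\sim\frac{T^2}{4}\sum_{p\ge m}2^{-p-2}=\frac{\tau^2}{4}.$$

### 4. Slips and movable layers

The multiplicities just found are constant, so a uniform phase can be sampled by choosing a uniform framed ring. With probability $1-o(1)$, the frame has $p\le2m$ and its hinges are much longer than $m$.

Within a hinge of length $n$, normalize $s_0=1$ and put $\sigma_i=s_0+\dots+s_i$ modulo 3. The letters act on the six states $(s_i,\sigma_i)$ by the permutations
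$$c:(s,\sigma)\mapsto(s,\sigma+s),\qquad h:(s,\sigma)\mapsto(-s,\sigma-s).$$
They act transitively, and both $h^2$ and $c^3$ are the identity. Fair letters thus define an irreducible, aperiodic, doubly stochastic chain. After $m$ fair letters, its state is within $o(1)$ of uniform.

Mark a bounded number of indices in the hinges, including their ends, with successive marks at least $m+2$ apart. Between successive marks choose a block of $m$ letters avoiding $\Lambda$, and include these blocks in $\Lambda'$.

Conditional on $A\cap\Omega_{\Lambda'}$, the blocks are fair and independent of all other letters. Those other letters only permute the states. The states at the marks, other than the initial ones, are therefore asymptotically independent and uniform. By (A4), this remains true conditional on $G$.

Two of the six final states satisfy (3.1). This gives the slip probability $1/3$ and the independence of the two hinges.

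Now suppose no hinge slips. The layer following spin $s_i$ is movable exactly when
$$\sigma_i\not\equiv\epsilon(\sigma_n-\sigma_{n-1-i}).$$
For two layers, mark their indices $i$ and the corresponding indices $n-1-i$. For all but a fraction $O(m/T)$ of pairs in the cell, both layers lie in hinges and the marks are sufficiently separated. The two layers are then asymptotically independently movable, each with probability $2/3$, even given the final states.

Thus the mean of $\nu$ tends to $2/3$ and the mean of $\nu^2$ to $4/9$. By (3.4), $B\to\tfrac12$ in probability.

### 5. Pair potentials

Define $q_j=(\psi_{j+1}-\psi_{j-1})/\sqrt3$. Since $\mathrm{Re}\,\gamma(n)=(3Q(n)-1)/2$,

$$K(d)\equiv\mathrm{Re}\langle q_{j+d}\bar q_j\rangle=Q(d)-\tfrac12Q(d+2)-\tfrac12Q(|d-2|).\tag{A5}$$

Here $Q(0)=1$ and $Q(1)=0$. Every linear combination of $K(0),\dots,K(R-2)$ is therefore an energy (5.1), up to a constant.

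At an $h$ layer $q_j=0$. At a $c$ layer with spin $s$ we have $q_j=is\psi_j$. Thus $K(0)$ is the density of $c$ layers. Crossing an odd gap multiplies $q$ by $\omega^s$ and preserves $s$. Crossing an even gap multiplies $q$ by $-1$ and reverses $s$.

For a word $w$ of gaps, let $\chi(w)$ be the real part of the product of these factors. It equals $\pm1$ or $\pm\frac12$, and is unchanged by reversal. Let $[w]$ be the density of places where $w$ or $\tilde w$ occurs. For $d\ge1$,

$$K(d)=\sum_w\chi(w)\,[w],\tag{A6}$$

summed over gap words of total length $d$, up to reversal.

We minimize a list of pair energies $E_1,E_2,\dots$ in succession, each on the face left by its predecessors. The polytope $\mathcal P_r$ has finitely many vertices. Hence, for small $t>0$, the minimizers of $E_1+tE_2+t^2E_3+\cdots$ form exactly the final face.

If a sum of densities equals a pair energy on the current face, and vanishes on the target sequences, minimizing it removes the corresponding words. The target survives each such step.

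**(i) Range twelve.** First, $K(1)=-\frac12[1]$, so we can remove the gap 1. Then
$$K(2)=-[2],\qquad K(3)=-\tfrac12[3],\qquad K(4)=[22]-[4],$$
where each digit in a bracket is one gap. It follows that
$$K(0)+K(2)+2K(3)+K(4)=[22]+\sum_{d\ge5}[d].$$
Minimizing this removes $22$ and all gaps above 4.

Now $[2]$, $[3]$, $[4]$ and $[23]=2K(5)$ are pair energies. So is $[24]=2[2]-[23]$, by counting the neighbors of each 2. Once $33$ has been removed, the same counting shows that
$$[34]=2[3]-[23],\qquad [44]=[4]-\tfrac12([24]+[34])$$
are pair energies too. Table I lists the remaining steps.

**Table I.** Each identity holds after the earlier removals. It expresses the total density of the words in the last column as a pair energy.

| Step | Identity | Words removed |
|---|---|---|
| 1 | $K(6)=[24]-\frac12[33]$ | $33$ |
| 2 | $K(7)=\frac12[34]-\frac12[232]$ | $232$ |
| 3 | $K(8)=[44]-[323]-[242]$ | $323,\ 242$ |
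| 4 | $[2]+[3]-2[23]=[424]+[434]$ | $424,\ 434$ |
| 5 | $K(9)=-[23]-\frac12[243]$ | $243$ |
| 6 | $K(10)=-[24]-[343]$ | $343$ |
| 7 | $[4]-2[23]=[444]$ | $444$ |

Steps 1–3 are instances of (A6). After them, a maximal run of gaps other than 4 is one of $2$, $3$, $23$, $32$. This gives step 4.

In step 5, (A6) gives $-\frac12([234]+[324]+[243])$, and by then $[234]=[324]=[23]$. In step 6, (A6) gives $-[244]-[343]$, and by then $[244]=[24]$. After step 6 every run of 4's has length at least two, which gives step 7.

Only the sequences (5.2) and the sequence with no $c$ layers remain. Minimizing $-K(0)$ removes the latter. We have used $K(d)$ only for $d\le10$, so $R=12$ and $m=10\le|P|=11$. Statement (∗) gives openness, including stability under many-layer terms.

**(ii) Large range.** Let $g$ be the least even integer with $4g\ge R-1$. Take six gaps
$$g_i=g+4^i+e_i,\qquad e_i\in\{0,1\},\quad i=1,\dots,6.$$
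For large $R$ we have $3g_6\le R-2<4g$. A sum of at most three of these gaps then determines the number of its terms. Its base-4 digits, after the multiple of $g$ is subtracted, determine the terms themselves. The target is
$$\cdots g_3\,(g_1g_2)^\pm\,g_3\,g_6\,(g_4g_5)^\pm\,g_6\,g_3\,(g_1g_2)^\pm\cdots.$$

When no gap is shorter than $d$, we have $K(d)=\chi(d)[d]$. We can therefore remove the gaps $1,\dots,g-1$ in turn. The same identity then holds for all $d<2g$. Minimizing $K(0)-\sum_i[g_i]$ leaves only the six chosen gaps.

Now $K(x+y)=\chi(xy)[xy]$ for any two of them. Remove all adjacent pairs except the edges of the triangles $g_1g_2g_3$ and $g_4g_5g_6$, and the bridge $g_3g_6$. In particular $xx$ is removed. Hence $K(2x+y)=\chi(xyx)[xyx]$, and we remove every $xyx$.

The gap sequence is now a walk without backtracking on two triangles joined by a bridge. Each $g_3$ has at most one neighbor $g_6$, and conversely, so
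$$[g_3]+[g_6]-2[g_3g_6]\ge0 .$$
Equality forces exactly one circuit of a triangle between successive crossings of the bridge. Minimizing this quantity, and then $-K(0)$, leaves exactly the target.

The target has the form (2.2), with $|P|=g_1+g_3+g_4+g_6-1\ge m$. Thus (∗) applies. Its hinges are $ch^{g_2-g_1}$ and $ch^{g_5-g_4}$, so the $e_i$ decide separately whether each slips.

To obtain (5.3), put $-Q(2)+(2/g)Q(g)$ at the head of the list. Layers $j$ and $j+g$ can differ only if one of the layers $j+1,j+3,\dots,j+g-1$ is a $c$. Hence
$$1-Q(g)\le\tfrac g2\,(1-Q(2)),$$
with equality when all gaps are at least $g$. The target therefore minimizes this first energy. Since $2/g\le8/(R-1)$, taking $t$ small and rescaling gives (5.3).

### 6. Distance to a D-pair

Let $H$ have range $r_0$, local energy $f$, and a periodic ground state $\cdots www\cdots$ of energy $e_0$ per layer. Assume that $w$ contains $h$. If it does not, exchange the two letters in the markers below.

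**(i) Upper bound.** Fix $n>2|w|$. Take a stretch of this ground state of length $\lceil m/2\rceil$. Near one third and two thirds of its length, overwrite it with the markers $hc^nh$ and $hc^{n+1}h$. Call the result $W$. Let $X$ be the set (2.1) with $P=W\tilde W$ and the slipping hinge $u=ch$.

The cell has at most $m+3$ letters. Its four markers have run lengths $n,n+1,n+1,n$, and all other runs of $c$ are shorter. Every $m$-letter window contains three consecutive markers intact, and these determine its position in the cell. Hence the walks on the graph $\Gamma$ of $r$-letter words of $X$ are exactly the sequences in $X$.

For an $r$-letter word, let $\bar f$ be the mean of $f$ over its $r_0$-letter factors. This symmetric function represents the same energy as $f$. Any path splits into cycles and a remainder of bounded length, so $\bar f\ge e_0-C_0/r$ everywhere.

A word in $\Gamma$ consists of boundedly many stretches of the ground state or its reverse, and boundedly many other letters. Enlarging $C_0$ if necessary, we have $\bar f\le e_0+C_0/r$ on $\Gamma$.

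Define $f'=e_0-2C_0/r$ on $\Gamma$, and $f'=\bar f$ elsewhere. Then $\|H-H'\|\le3C_0/r$, and $f'$ takes its minimum exactly on $\Gamma$. Statement (∗) completes the proof.

**(ii) Lower bound.** Let $H$ lie in the open cone of a periodic phase with graph $\Gamma_0$ and period $T_0$. There is a $\delta>0$ such that any state exceeds $e_0$ in energy by at least $\delta$ times its density of arcs outside $\Gamma_0$. It suffices to check this on the finitely many vertices of $\mathcal P_{r_0}$.

Take a simple cycle of a D-pair of large range $r$. Its length exceeds $r$, and hence exceeds $T_0$. Any $m+T_0$ successive letters must contain an arc outside $\Gamma_0$, since otherwise a node would repeat after $T_0$ steps.

The $H$-energy of this cycle is thus at least $e_0+\delta/(2r)$. If the cycle is a ground state of $H'$, comparison with the periodic state gives $\|H-H'\|\ge\delta/(4r)$.
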